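\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\HH}{{\cal H}}
\newcommand{\HA}{{\cal H}_{\cal A}}
\newcommand{\rA}{\rho_{\cal A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}

\begin{document}

\title{Unsharp pointers, optimal transport, and the limits of objectification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The question taken up in this paper is how nearly definite the pointer of a measuring device can be after a unitary measurement. The insolubility theorem, in the form given by Busch \cite{rem,uob}, rules out exact definiteness. If the final state of object and apparatus is always a mixture of pointer eigenstates, then the readings do not depend on the object. Busch asked whether mixtures of {\sl near}-eigenstates of an unsharp pointer would fare better, and conjectured that they would not.

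I will prove a quantitative form of this conjecture which cannot be improved. Suppose that two orthogonal object states give the distributions of readings $\mu_1,\mu_2$, and superpose them with weights $p_1,p_2$. However the final state is decomposed, the mean variance of the pointer in the components, averaged over three relative phases, is at least
\[
p_1p_2\,W(\mu_1,\mu_2)^2,
\]
where $W$ is the quadratic Wasserstein distance. This holds for every pointer, coupling and apparatus state. For every choice of $\mu_1,\mu_2$ with finite variances, and for all weights, it is the exact infimum. It follows that a pointer which is always definite up to an error probability $\eps\le\frac12$ has outcome probabilities that vary with the object state by at most $4\eps(1-\eps)$. The best bound I know how to obtain from earlier work is the square root of this number. A second theorem shows that a reading which is always nearly definite is nearly fixed by the apparatus before the interaction begins.

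After setting up two measures of definiteness, I will review the earlier results and state the new ones. The proofs come next. The last section gives the models that attain the bounds.

\section{Unsharp pointers and nearly definite values}

All Hilbert spaces are complex and separable, and $P_\fii$ is the projection onto a unit vector $\fii$. A {\sl measurement scheme} $\langle\HA,\rA,U,Z\rangle$ for an object with Hilbert space $\HH$ has four ingredients. The space $\HA$ describes the apparatus, together with as much environment as one likes. The density operator $\rA$ is its initial state, and $U$ is a unitary operator on $\HH\otimes\HA$. The pointer $Z$ is an arbitrary positive operator valued (POV) measure on $(\Omega,\Sigma)$, acting in $\HA$. An object state $\rho$ leads to the final state $\rho'=U(\rho\otimes\rA)U^*$. With $F(X):=U^*(I\otimes Z(X))U$, the measured observable $E$ is defined by
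\[
\tr[\rho E(X)]=\tr[(\rho\otimes\rA)F(X)].\tag{PR}
\]
I write $\mu_\fii(X)=\langle\fii|E(X)\fii\rangle$, and $\rho'_\fii$ for the final state when $\rho=P_\fii$.

A {\sl decomposition} of a state is a countable family of positive operators whose sum is that state. The components need not be orthogonal. There are two natural ways to measure how far $\rho'_\fii$ is from being a mixture of states with definite readings.

\begin{itemize}
\item {\sl Pointer spread}. For $\Omega=\R^m$, put
\[
V(\fii)=\inf\sum_\lambda\int|x-y_\lambda|^2\,\tr[\tau_\lambda\,I\otimes Z(dx)],\tag{PS}
\]
the infimum being over all decompositions $\rho'_\fii=\sum_\lambda\tau_\lambda$ and all points $y_\lambda\in\R^m$.
\item {\sl Pointer error}. For any $\Omega$ and a fixed countable measurable partition $\Omega=\bigcup_iX_i$, put
\[
\eps(\fii)=1-\sup\sum_i\tr[\tau_i\,I\otimes Z(X_i)],\tag{PE}
\]
the supremum being over all decompositions $\rho'_\fii=\sum_i\tau_i$.
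\end{itemize}

The spread is the part of the pointer variance that no ignorance interpretation can remove. It needs no partition and applies directly to phase space pointers. For a sharp real pointer it is the convex roof of the variance, known to be a quarter of the quantum Fisher information \cite{tp,yu}.

The error quantifies the {\sl unsharp objectification} of \cite{uob}. That notion asks for a decomposition whose $i$th normalised component gives probability close to one, say at least $1-\eps$, to $X_i$. This implies $\eps(\fii)\le\eps$. In both definitions the decomposition may be chosen afresh for each $\fii$.

The information in the readings will be measured by
\[
W(\mu,\nu)^2=\inf_\pi\int|x-y|^2\,\pi(dx,dy)\ \in[0,\infty],
\]
where $\pi$ runs over the {\sl couplings} of $\mu$ and $\nu$, that is, the probability measures with these marginals. The infimum is attained. On the real line it is attained by the joint distribution of the two quantile functions, regarded as random variables on $(0,1)$ \cite{vil}.

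\section{The unsharp objectification problem}

Insolubility theorems for mixed apparatus states go back to Wigner \cite{wig}, Fine \cite{fin} and Shimony \cite{shi}. Busch and Shimony \cite{bs} admitted unsharp object observables, and Stein \cite{ste} allowed the preparations to be confined to a subspace. The version in \cite{rem,uob} assumes, for all object states, the pointer mixture condition
\[
\rho'=\sum_i\big(I\otimes Z(X_i)^{1/2}\big)\,\rho'\,\big(I\otimes Z(X_i)^{1/2}\big)\tag{PM}
\]
and pointer value definiteness, which says that $X_i$ is certain in the $i$th summand. Together these give $\eps(\fii)=0$. The conclusion is that each $E(X_i)$ is a multiple of $I$.

Later work went in several directions. Bassi and Ghirardi \cite{bg}, and Gr\"ubl \cite{gru} for mixed states, allowed nearly orthogonal pointer configurations. They assume that two object states lead to two distinct configurations, and show that a superposition leads to neither. Mixtures of configurations, and devices that discriminate only weakly, are not treated there. Bacciagaluppi \cite{bac} derived an insolubility theorem from no-signalling. Falconi, Fermanian Kammerer and Gautier \cite{ffg} obtain approximate definiteness in a different, semiclassical sense.

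The closest quantitative results come from the theory of randomness generation. There $1-\eps(\fii)$ appears as the probability that someone who holds a purification of $\rA$ guesses the reading \cite{ssa}. Curran et al.\ \cite{cur} maximise this probability over all realisations of $E$ and then minimise over $\fii$; see \cite{cur2,dav} for further developments. For the unsharp spin observable $E_\pm=\frac12(I\pm w\sigma_3)$, their Theorem 1 shows that every scheme has
\begin{equation}\label{old}
\eps(\fii)\ge\tfrac12\big(1-\sqrt{1-w^2}\,\big)
\end{equation}
for some $\fii$. This is optimal if the apparatus may be designed for that $\fii$. In the measurement problem, however, one apparatus has to serve for all preparations. The following theorem uses this fact.

Let $\fii_1,\dots,\fii_n$ be orthonormal vectors and $p_1,\dots,p_n$ positive weights with sum one. Put
\begin{equation}\label{phases}
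\fii_\omega=\sum_j\sqrt{p_j}\,\omega_j\fii_j,\qquad\omega_j\in\{1,e^{2\pi i/3},e^{4\pi i/3}\},
\end{equation}
and let $\Av$ denote the average over all $3^n$ choices of $\omega$. For $n=2$ only three different states occur.

\begin{theorem}[Insolubility]\label{main}
{\rm(a)} For every measurement scheme with $\Omega=\R^m$, and with $\mu_j:=\mu_{\fii_j}$,
\begin{equation}\label{ineq}
\Av V(\fii_\omega)\ \ge\ \sum_{j<k}p_jp_k\,W(\mu_j,\mu_k)^2.
\end{equation}
{\rm(b)} Suppose that $m=1$ or $n=2$, and that the $\fii_j$ span $\HH$. Let $\mu_1,\dots,\mu_n$ be any probability measures on $\R^m$ with finite second moments, and let $\eta>0$. Then there is a scheme that measures $E(X)=\sum_j\mu_j(X)P_{\fii_j}$ and satisfies
\[
V(\fii)\le\sum_{j<k}|c_j|^2|c_k|^2\,W(\mu_j,\mu_k)^2+\eta
\]
for all unit vectors $\fii=\sum_jc_j\fii_j$. If the $\mu_j$ have finite supports, one can take $\eta=0$.
\end{theorem}

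In particular, the least phase-averaged spread is determined exactly for every commutative real observable in finite dimension with finite second moments. For the pointer error one obtains the following.

\begin{corollary}
Consider any scheme and any partition. Let $n=2$ and $w=\frac12\sum_i|\mu_1(X_i)-\mu_2(X_i)|$. Then
\begin{equation}\label{new}
\Av\eps(\fii_\omega)\ \ge\ \tfrac12\big(1-\sqrt{1-4p_1p_2w}\,\big).
\end{equation}
For $p_1=p_2=\frac12$ and each $w\in[0,1]$ there is a scheme with equality. If $\eps(\fii)\le\eps\le\frac12$ for all unit vectors in a closed subspace $\HH_0$, then
\begin{equation}\label{all}
\big|\tr[(\rho_1-\rho_2)E(X)]\big|\ \le\ 4\eps(1-\eps)
\end{equation}
for all states $\rho_1,\rho_2$ supported in $\HH_0$ and every union $X$ of cells.
\end{corollary}

The case $\eps=0$ of (\ref{all}) is the theorem of \cite{rem,uob}. For equal weights, (\ref{new}) replaces the $w^2$ of (\ref{old}) by $w$. Thus an error of $10^{-6}$ permits $w\le4\cdot10^{-6}$, where (\ref{old}) gives only $w\le2\cdot10^{-3}$. The bound (\ref{new}) is optimal as a function of $w$. The formula of \cite{cur} uses both extreme eigenvalues of the effect, and can be the better one for strongly biased effects.

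The second theorem describes the schemes that do come close to objectification. The decompositions in (PS) and (PE) can be replaced by a single decomposition of the {\sl initial} apparatus state. The price is a constant factor, independent of all dimensions and of the number of outcomes.

\begin{theorem}[Predetermination]\label{pre}
{\rm(a)} Let $Z$ be a real pointer with bounded support, and suppose that $V(\fii)\le v$ for all $\fii$. For each $\eta>0$ there are a decomposition $\rA=\sum_\lambda\kappa_\lambda$ and numbers $y_\lambda$ such that, for all object states $\rho$,
\begin{equation}\label{prea}
\sum_\lambda\int(x-y_\lambda)^2\,\tr[(\rho\otimes\kappa_\lambda)F(dx)]\ \le\ \tfrac32\,v+\eta.
\end{equation}
The factor $\frac32$ is optimal.

{\rm(b)} Let $Z$ be arbitrary, and suppose that $\eps(\fii)\le\eps$ for all $\fii$. There is a decomposition $\rA=\sum_i\kappa_i$ such that, for all object states $\rho$,
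\begin{equation}\label{preb}
\sum_i\tr[(\rho\otimes\kappa_i)F(X_i)]\ \ge\ 1-\tfrac{3+\sqrt3}2\,\eps.
\end{equation}
The factor $\frac{3+\sqrt3}2\approx2.37$ cannot be replaced by any number below $2$.
\end{theorem}

In \cite{rem} the open question is also put in another form: keep (PM) exactly, and drop value definiteness altogether. This form has a short answer. It rests on the L\"uders theorem for unsharp observables \cite{sin,agg}, and I include it for completeness.

\begin{proposition}
If {\rm(PM)} holds for an object state $\rho$, then $\rho$ commutes with every $E(X_i)$. If it holds for all $\rho$, every $E(X_i)$ is therefore a multiple of $I$.
\end{proposition}

\section{Proofs of the bounds}

Put $\Xi=\rA^{1/2}$. For bounded operators on $\HA$ define the positive semidefinite sesquilinear form
\[
(A,B)=\tr[\Xi A^*\Xi B].
\]
For an operator $R$ on $\HH\otimes\HA$, let $R_{jk}$ be the operator on $\HA$ with $\langle\chi|R_{jk}\chi'\rangle=\langle\fii_j\otimes\chi|R\,\fii_k\otimes\chi'\rangle$. Define $R_\fii$ in the same way, with $\fii$ in both places. Four standard facts will be used.

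\begin{itemize}
\item[(F1)] The decompositions of $\rA$ are the families $\Xi M_\lambda\Xi$, where $M$ is a discrete POV measure (cf.\ \cite{hjw}). Those of $\rho'_\fii$ are the families $U(P_\fii\otimes\Xi M_\lambda\Xi)U^*$. Indeed, a positive operator below $P_\fii\otimes\rA$ has the form $P_\fii\otimes\kappa$ with $0\le\kappa\le\rA$. Then $\kappa=\Xi M\Xi$ for a unique effect $M$ on the support of $\rA$. The projection onto $\ker\rA$ can be added to any one $M_\lambda$.
\item[(F2)] If $A,B$ are discrete POV measures in $\HA$, the numbers $(A_i,B_l)$ are nonnegative. They form a coupling of the distributions $\tr[\rA A_i]$ and $\tr[\rA B_l]$.
\item[(F3)] $(B,B)=\tr[(B\Xi)^*\,\Xi B]\le\|B\Xi\|_2\,\|B^*\Xi\|_2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
\item[(F4)] $\big(\int f\,dG\big)^2\le\int f^2\,dG$ for any POV measure $G$ and bounded real function $f$.
\end{itemize}

The first step below is a version of the known fact that the convex roof of the variance dominates the Wigner--Yanase skew information (see \cite{tp}). Couplings built from $\rA^{1/2}$, and their relation to skew information, appear in the quantum transport theory of De Palma and Trevisan \cite{dpt}. Here they connect the readings obtained from {\sl different} object states.

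\begin{proof}[Proof of Theorem \ref{main}(a)]
Assume first that $Z$ has finitely many values $x_i\in\R^m$. Put $F^i=F(\{x_i\})$ and $Q=\sum_ix_iF^i$. This is an $m$-tuple of self-adjoint operators. Forms and squared norms of tuples are summed over the coordinates, so that (F3) remains valid. Put $s(\fii)=\int|x|^2\mu_\fii(dx)$ and $s_j=s(\fii_j)$.

{\sl Step 1: a bound for all decompositions.} Take a decomposition as in (F1), with weights $q_\lambda=\tr[\rA M_\lambda]$. The best $y_\lambda$ in (PS) is the mean reading in that component, given coordinatewise by $q_\lambda y_\lambda=(M_\lambda,Q_\fii)$. Set $y_\lambda=0$ if $q_\lambda=0$. The sum in (PS) is then $s(\fii)-g$, where $g=\sum_\lambda q_\lambda|y_\lambda|^2$.

The $y_\lambda$ are bounded, and $Y=\sum_\lambda y_\lambda M_\lambda$ satisfies $(Y,Q_\fii)=g$. By (F2),
\[
(Y,Y)=\sum_{\lambda,\nu}y_\lambda\cdot y_\nu\,(M_\lambda,M_\nu)\le\sum_{\lambda,\nu}\tfrac12\big(|y_\lambda|^2+|y_\nu|^2\big)(M_\lambda,M_\nu)=g.
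\]
The Cauchy--Schwarz inequality now gives $g\le(Q_\fii,Q_\fii)$. Hence
\begin{equation}\label{s1}
V(\fii)\ge s(\fii)-(Q_\fii,Q_\fii).
\end{equation}

{\sl Step 2: the phase average.} We have $Q_{\fii_\omega}=\sum_{j,k}\sqrt{p_jp_k}\,\bar\omega_j\omega_kQ_{jk}$. The functions $1$ and $\bar\omega_j\omega_k$ $(j\ne k)$ are distinct characters of $\mathbb Z_3^n$, so they are orthonormal. Therefore $\Av s(\fii_\omega)=\sum_jp_js_j$, and
\begin{align}
\Av(Q_{\fii_\omega},Q_{\fii_\omega})
&=\sum_{j,k}p_jp_k(Q_{jj},Q_{kk})+\sum_{j\ne k}p_jp_k(Q_{jk},Q_{jk})\notag\\
&=\sum_{j\ne k}p_jp_k(Q_{jj},Q_{kk})+\sum_{j,k}p_jp_k(Q_{jk},Q_{jk}).\label{s2}
\end{align}

{\sl Step 3: the last sum in {\rm(\ref{s2})}.} Put $a_{jk}=\|Q_{jk}\Xi\|_2$. Bessel's inequality and (F4) give
\[
\sum_ja_{jk}^2\le\tr[(P_{\fii_k}\otimes\rA)\,Q\cdot Q]\le s_k.
\]
Since $Q_{jk}^*=Q_{kj}$, (F3) yields
\begin{equation}\label{s3}
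\sum_{j,k}p_jp_k(Q_{jk},Q_{jk})\le\sum_{j,k}(p_ka_{jk})(p_ja_{kj})\le\sum_{j,k}p_k^2a_{jk}^2\le\sum_kp_k^2s_k.
\end{equation}

{\sl Step 4: the coupling.} Note that $\sum_jp_j(1-p_j)s_j=\sum_{j<k}p_jp_k(s_j+s_k)$. Combining (\ref{s1})--(\ref{s3}) thus gives
\[
\Av V(\fii_\omega)\ge\sum_{j<k}p_jp_k\big[s_j+s_k-2(Q_{jj},Q_{kk})\big].
\]
For each $j$, the operators $F^i_{jj}$ form a POV measure in $\HA$ whose distribution in $\rA$ is $\mu_j$. By (F2) the numbers $(F^i_{jj},F^l_{kk})$ couple $\mu_j$ with $\mu_k$. Consequently
\[
s_j+s_k-2(Q_{jj},Q_{kk})=\sum_{i,l}|x_i-x_l|^2\,(F^i_{jj},F^l_{kk})\ge W(\mu_j,\mu_k)^2.
\]

{\sl Step 5: general pointers.} Let $f_N$ be the nearest-point projection of $\R^m$ onto the ball of radius $N$, followed by a measurable rounding that has finite range and moves points by at most $1/N$. Let $V_N$ be the spread of the pointer $Z\circ f_N^{-1}$. The projection does not increase distances. Projecting the $y_\lambda$ as well and using Minkowski's inequality, we get $\sqrt{V_N}\le\sqrt V+1/N$.

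Since $f_N(x)\to x$, the measures $\mu_j\circ f_N^{-1}$ converge weakly to $\mu_j$. Moreover, $W$ is lower semicontinuous under weak convergence: optimal couplings along the sequence are tight, their limit points couple the limit measures, and the cost is continuous and nonnegative. Letting $N\to\infty$ in the inequality for $V_N$ proves (\ref{ineq}).
\end{proof}

\begin{proof}[Proof of {\rm(\ref{new})} and {\rm(\ref{all})}]
Let $X$ be the union of the cells with $\mu_1(X_i)>\mu_2(X_i)$. Consider the pointer that reads $1$ on $X$ and $0$ elsewhere. For it, $W^2=\mu_1(X)-\mu_2(X)=w$.

Given a decomposition as in (PE), merge its components according to whether $X_i\subset X$. This does not increase the error. If the two merged components have weights $q_0,q_1$ and error probabilities $e_0,e_1$, their mean variance is $\sum_\lambda q_\lambda e_\lambda(1-e_\lambda)$.

Let $h(t)=t(1-t)$ for $t\le\frac12$ and $h(t)=\frac14$ otherwise. This function is continuous, concave and nondecreasing, and $h(t)\ge t(1-t)$. So the spread of the two-valued pointer obeys $V(\fii)\le h(\eps(\fii))$. Theorem \ref{main}(a) and concavity give
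\[
p_1p_2w\le h\big(\Av\eps(\fii_\omega)\big),
\]
which is (\ref{new}).

By convexity it suffices to prove (\ref{all}) for two distinct pure states. Compress $E(X)$ to the plane they span, and let $\fii_1,\fii_2$ be orthonormal eigenvectors of the compression. The left side of (\ref{all}) is at most the difference of the eigenvalues, which is at most $w$. With equal weights, $w\le4h(\eps)$.
\end{proof}

Theorem \ref{pre} follows from a geometric lemma. Its convex case adapts the argument that bounds entanglement fidelity in terms of pure state fidelity, where the factor $\frac32$ also appears \cite{kl,bkn}.

\begin{lemma}
Let $\cal K$ be a Hilbert space, $T:\HH\to\HH\otimes\cal K$ a bounded operator, and $\cal C\subset\cal K$ a nonempty bounded set. Write $I\otimes\xi$ for the map $\fii\mapsto\fii\otimes\xi$, and put
\[
D(\rho,\xi)=\tr\big[\rho\,(T-I\otimes\xi)^*(T-I\otimes\xi)\big].
\]
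Suppose that $\inf_{\xi\in\cal C}D(P_\fii,\xi)\le r$ for all $\fii$. Then $\inf_{\xi\in\cal C}D(\rho,\xi)\le\frac{3+\sqrt3}2\,r$ for all states $\rho$. If $\cal C$ is convex, the factor can be taken to be $\frac32$.
\end{lemma}

\begin{proof}
By trace norm continuity we may assume $\rho=\sum_{j=1}^np_jP_{\fii_j}$, with orthonormal $\fii_j$, $n\ge2$ and $p_1\ge\dots\ge p_n>0$. After an arbitrarily small increase of $r$, choose $\xi(\fii)\in\cal C$ with $D(P_\fii,\xi(\fii))\le r$. Define vectors in $\cal K$ by
\[
T_{jk}=(\langle\fii_j|\otimes I)T\fii_k,\qquad t(\fii)=(\langle\fii|\otimes I)T\fii.
\]
Replacing $T$ by $T-I\otimes\xi_0$ and $\cal C$ by ${\cal C}-\xi_0$, we can arrange that $\sum_jp_jT_{jj}=0$. The quantity to be bounded is then $A+d^2$, where $A=\tr[\rho T^*T]$ and $d=\inf_{\xi\in\cal C}\|\xi\|$.

We have $D(P_\fii,\xi)=\|T\fii\|^2-\|t(\fii)\|^2+\|t(\fii)-\xi\|^2$. Apply this to $\fii_k$, and to the vectors (\ref{phases}). With
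\[
O_k=\sum_{j\ne k}\|T_{jk}\|^2,\qquad B=\Av\|t(\fii_\omega)\|^2=\sum_k\sum_{j\ne k}p_jp_k\|T_{jk}\|^2,
\]
the result is
\begin{align}
r&\ge O_k+\|T_{kk}-\xi(\fii_k)\|^2,\label{l1}\\
r&\ge A-B+\Av\|t(\fii_\omega)-\xi(\fii_\omega)\|^2.\label{l2}
\end{align}
If $p_1\le\frac12$, put $\beta=\frac14$ and $\pi_k=\frac12$ for all $k$. Otherwise put $\beta=p_1(1-p_1)$, $\pi_1=1-p_1$, and $\pi_k=p_1$ for $k>1$. In both cases $\pi_k\ge p_j$ for $j\ne k$, and
\begin{equation}\label{l3}
B\le\sum_kp_k\pi_kO_k,\quad\sum_kp_k\pi_k=2\beta,\quad\sum_k\frac{p_k}{\pi_k}=\frac1\beta-2,\quad\pi_k\ge\frac\beta{1-\beta}.
\end{equation}

Let $\cal C$ be convex. Since $\Av t(\fii_\omega)=0$, the last term of (\ref{l2}) is at least $\|\Av\xi(\fii_\omega)\|^2\ge d^2$. By (\ref{l1}) and (\ref{l3}), $B\le2\beta r\le r/2$. So $A+d^2\le\frac32r$.

For general $\cal C$, put $u=\sqrt{\beta/(1-\beta)}<1$ and $\gamma=1+1/u$. We use the elementary inequality
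\[
a\|x-y\|^2+b\|x\|^2\ge\frac{ab}{a+b}\|y\|^2\qquad(a,b>0).
\]
Multiply (\ref{l2}) by $a=1+u$ and take $b=1/u-u$. This gives
\begin{equation}\label{l4}
(1+u)r\ge(1+u)A-\gamma B+(1-u^2)d^2.
\end{equation}
Next multiply (\ref{l1}) by $a=\gamma\pi_k-u$, which is positive because $\pi_k\ge u^2$, and take $b=u$. Since $O_k+\|T_{kk}\|^2\le\|T\fii_k\|^2$,
\[
(\gamma\pi_k-u)r\ge\gamma\pi_kO_k-u\|T\fii_k\|^2+\Big(u-\frac{u^2}{\gamma\pi_k}\Big)d^2.
\]
Sum with the weights $p_k$, using (\ref{l3}) and $1/\beta-2=(1-u^2)/u^2$:
\begin{equation}\label{l5}
(2\gamma\beta-u)r\ge\gamma B-uA+u^2d^2.
\end{equation}
Adding (\ref{l4}) and (\ref{l5}) yields $A+d^2\le\big(1+2\beta+2\sqrt{\beta(1-\beta)}\,\big)r$. As $\beta\le\frac14$, the factor is at most $\frac{3+\sqrt3}2$.
\end{proof}

I will also need Fan's minimax theorem \cite{fan} in the following form. Let $x$ range over a compact convex subset of a Hausdorff topological vector space, and $y$ over a convex set. If a real function $f(x,y)$ is convex and lower semicontinuous in $x$ and concave in $y$, then $\min_x\sup_yf=\sup_y\min_xf$.

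\begin{proof}[Proof of {\rm(\ref{prea})} and {\rm(\ref{preb})}]
Let ${\cal K}_0\cong\HA\otimes\overline{\HA}$ be the space of Hilbert--Schmidt operators on $\HA$. Operators $R$ on $\HH\otimes\HA$ act naturally on $\HH\otimes{\cal K}_0$. For self-adjoint $Y$,
\[
\langle\fii\otimes\Xi Y\,|\,R(\fii\otimes\Xi)\rangle=\tr[(P_\fii\otimes\Xi Y\Xi)R].
\]

(a) Let $Z$ be supported in $[-L,L]$. Put $Q=\int xF(dx)$, $E^{(2)}=\int x^2E(dx)$ and $T_0\fii=Q(\fii\otimes\Xi)$. By (F4), $T_0^*T_0\le E^{(2)}$. Take ${\cal K}={\cal K}_0\oplus\C$ and
\[
T=T_0\oplus(E^{(2)}-T_0^*T_0)^{1/2},\qquad{\cal C}=\{\Xi Y\oplus0:\ Y=Y^*,\ \|Y\|\le L\}.
\]
The set $\cal C$ is convex, and
\[
D(\rho,\Xi Y\oplus0)=\tr[\rho E^{(2)}]-2\tr[(\rho\otimes\Xi Y\Xi)Q]+\tr[\rA Y^2].
\]
Let $\kappa_\lambda=\Xi M_\lambda\Xi$ and $|y_\lambda|\le L$, and put $Y=\sum y_\lambda M_\lambda$. The left side of (\ref{prea}) is then this same expression, with $Y^2$ replaced by the larger operator $\sum y_\lambda^2M_\lambda$. Points $y_\lambda$ outside $[-L,L]$ are never needed in (PS). By (F1), the Lemma therefore applies with $r=v$.

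The admissible $Y$ form a convex set that is compact in the weak operator topology. The function $D$ is convex and lower semicontinuous in $Y$, and affine in $\rho$. The minimax theorem provides one $Y$ with $D\le\frac32v$ for all $\rho$. Approximate it in norm by a self-adjoint operator $\sum y_\lambda M_\lambda$ with finitely many spectral projections $M_\lambda$. For this operator, $D$ equals the left side of (\ref{prea}). It is at most $\frac32v+\eta$ for all $\rho$ once the approximation is close enough.

(b) Now put $T_0\fii=\bigoplus_iF(X_i)(\fii\otimes\Xi)$, which defines a contraction. Take ${\cal K}=(\bigoplus_i{\cal K}_0)\oplus\C\oplus\C$ and the isometry
\[
T=T_0\oplus(I-T_0^*T_0)^{1/2}\oplus0.
\]
For positive operators $M_i$ with $\sum M_i\le I$ we have $\sum\|\Xi M_i\|_2^2\le1$. Let $\xi_M=(\Xi M_i)_i\oplus0\oplus c$, with $c\ge0$ chosen to make this a unit vector, and let $\cal C$ be the set of all $\xi_M$. Then
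\[
D(\rho,\xi_M)=2-2\sum_i\tr[(\rho\otimes\Xi M_i\Xi)F(X_i)].
\]
By (F1), the Lemma applies with $r=2\eps$.

The families $M$ form a convex set that is compact in the product of the weak operator topologies. The function $D$ is affine in $M$ and in $\rho$. It is continuous in $M$, because the $i$th term is dominated by the summable $\tr[\rho E(X_i)]$. The minimax theorem provides one $M$ with $D\le(3+\sqrt3)\eps$ for all $\rho$. Adding $I-\sum M_i$ to $M_1$ does not increase $D$, and $\kappa_i=\Xi M_i\Xi$ is then the required decomposition.
\end{proof}

\begin{proof}[Proof of the Proposition]
With $R_i=I\otimes Z(X_i)^{1/2}$, condition (PM) gives
\[
\sum_i\big\|[R_i,\rho']\big\|_2^2=2\tr[\rho'^2]-2\sum_i\tr[\rho'R_i\rho'R_i]=0.
\]
So $F(X_i)$ commutes with $\rho\otimes\rA$. The partial trace of this commutator over $\HA$ is $[E(X_i),\rho]$.
\end{proof}

\section{How definite can a pointer be?}

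Three models establish the optimality statements of Section 3.

The first model proves Theorem \ref{main}(b). Choose $g_j\in L^2((0,1);\R^m)$ with distribution $\mu_j$ such that $\|g_j-g_k\|=W(\mu_j,\mu_k)$ for all $j,k$. For $m=1$ take the quantile functions. For $n=2$ realise an optimal coupling as a random vector on $(0,1)$. Divide $(0,1)$ into finitely many intervals $J_\lambda$, with normalised indicator functions $\chi_\lambda$. Put $\HA=\HH\otimes L^2(0,1)$, let $U$ exchange the object with the first factor of $\HA$, and let
\[
\rA=P_{\fii_1}\otimes\sum_\lambda|J_\lambda|P_{\chi_\lambda},\qquad Z(X)=\sum_jP_{\fii_j}\otimes1_{g_j^{-1}(X)},
\]
where the indicator functions act by multiplication.

In the component $\lambda$ of the final state, the reading is distributed as $g_j(t)$, where $j$ has probability $p_j=|c_j|^2$ and $t$ is independent and uniform on $J_\lambda$. The measured observable is therefore $\sum_j\mu_j(\cdot)P_{\fii_j}$. Put $\bar g=\sum_jp_jg_j$, and let $\Pi$ replace a function on each interval by its mean there. Taking the values of $\Pi\bar g$ as the $y_\lambda$, we get
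\[
V(\fii)\le\sum_jp_j\|g_j-\Pi\bar g\|^2=\sum_{j<k}p_jp_k\|g_j-g_k\|^2+\|\bar g-\Pi\bar g\|^2.
\]
The last term is at most $\max_j\|g_j-\Pi g_j\|^2$, which is below $\eta$ for a fine enough division. If the supports are finite, the $g_j$ can be taken to be step functions, and the term vanishes for a suitable division. The pointer in this model is sharp. So for these observables, unsharpness of the pointer does nothing to lower the least phase-averaged spread.

The second model gives equality in (\ref{new}). Let $\HH=\HA=\C^2$, $\rA=\frac12I$ and $Z_\pm=\frac12(I\pm\sigma_3)$. The coupling is the partial swap $U=\sqrt{1-w}\,I+i\sqrt w\,S$, where $S$ exchanges the two factors. Put $Q=U^*(I\otimes\sigma_3)U$ and $P_\fii=\frac12(I+\mathbf b\cdot\boldsymbol\sigma)$. Since $S_\fii=P_\fii$,
\[
Q_\fii=wb_3I+(1-w)\sigma_3+\sqrt{w(1-w)}\,(b_2\sigma_1-b_1\sigma_2).
\]
Hence $E_\pm=\frac12(I\pm w\sigma_3)$, and the eigenvectors of $\sigma_3$ give the value $w$ in the Corollary. By (F1), $1-2\eps(\fii)$ is the maximum of $\frac12\tr[YQ_\fii]$ over $-I\le Y\le I$. That is,
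\begin{equation}\label{swap}
1-2\eps(\fii)=\tfrac12\tr|Q_\fii|=\max\Big\{w|b_3|,\ \sqrt{(1-w)(1-wb_3^2)}\,\Big\}.
\end{equation}
Superpositions with equal weights have $b_3=0$, and so $\eps(\fii)=\frac12(1-\sqrt{1-w})$, as claimed.

A variant shows that (\ref{all}) has the right order. Fix $\eps\le\frac12$. Let the apparatus use the coupling with parameter $2\eps$ with probability $1-\eps$, and the one with parameter $1$ with probability $\eps$. Such a random choice is realised by a direct sum of the two schemes. The measured observable has $w=3\eps-2\eps^2$. With $z=|b_3|$, (\ref{swap}) gives
\[
\eps(\fii)\le\tfrac{1-\eps}2\Big(1-\sqrt{(1-2\eps)(1-2\eps z^2)}\,\Big)+\tfrac\eps2(1-z).
\]
The right side is convex in $z$. At $z=1$ it equals $\eps(1-\eps)$. At $z=0$ it is at most $\eps$, because $1-\sqrt{1-2\eps}\le\eps/(1-\eps)$. So $\eps(\fii)\le\eps$ for {\sl all} $\fii$. The best possible right side in (\ref{all}) thus lies between $3\eps-2\eps^2$ and $4\eps-4\eps^2$.

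The third model concerns the factors in Theorem \ref{pre}. The object is again a spin $\frac12$, and is exchanged into the apparatus as in the first model. A maximally mixed register selects one of the unit vectors $\mathbf a_1,\dots,\mathbf a_N$, and the pointer shows the value $\pm1$ of $\mathbf a_l\cdot\boldsymbol\sigma$. For $\rho=\frac12I$ the two readings are equally likely, whatever the state of the apparatus. For this $\rho$, the left side of (\ref{prea}) is therefore at least $1$, and that of (\ref{preb}) equals $\frac12$. On the other hand, decomposing according to $l$ gives
\[
V(\fii)\le1-\frac1N\sum_l(\mathbf a_l\cdot\mathbf b)^2,\qquad\eps(\fii)\le\frac12-\frac1{2N}\sum_l|\mathbf a_l\cdot\mathbf b|.
\]
For the three coordinate axes the first bound is $\frac23$, so the factor $\frac32$ cannot be lowered. As the $\mathbf a_l$ become uniformly distributed on the sphere, the second bound tends to $\frac14$ uniformly in $\mathbf b$. The factor in (\ref{preb}) must therefore be at least $2$.

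These results bear on the interpretational proposal of \cite{rem}. Consider the Stern--Gerlach observable discussed there, with small probabilities $\alpha_{12}^2$ and $\alpha_{21}^2$ of a wrong reading. By (\ref{new}), every unitary realisation of it, with any environment in any state, has a pointer error of at least
\[
\tfrac12\Big(1-\sqrt{\alpha_{12}^2+\alpha_{21}^2}\,\Big)
\]
on one of three superpositions. For a good apparatus this is close to the error of a blind guess. Suppose that a modal interpretation ascribes states with nearly definite readings to the total system. Then, for an informative measurement, these states cannot in general be the components of the unitarily evolved state, and they must enter as additional structure. The theorems do not decide whether such an ascription can be made consistent.

Three quantitative points remain open. These are the best right side in (\ref{all}), the best factor in (\ref{preb}), and the least spread when $m\ge2$ and $n\ge3$, where pairwise optimal couplings need not fit together.

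\end{document}
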